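\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Mould}{\mathcal{M}\mathrm{ould}}
\newcommand{\Dend}{\mathcal{D}\mathrm{end}}
\newcommand{\Zinb}{\mathcal{Z}\mathrm{inb}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\RWDS}{\mathrm{RW_{DS}}}
\newcommand{\RWDSS}{\mathrm{RW^\Sigma_{DS}}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\mld}[1]{\langle #1\rangle}

\title[Product formulas in the dendriform and Zinbiel operads]%
{The set-operad of product formulas:\\
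a converse to the hook, Cauchy and Schur identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The dendriform and Zinbiel operads can be realized as operads of
  rational fractions. We determine all their elements that are
  quotients of products of linear forms. In the Zinbiel case, these
  form the set-operad generated by marked corollas, a family of arity
  three, Cauchy determinants, Schur Pfaffians, and two sporadic
  elements of arity five. Only the first two families occur in the
  dendriform case. We deduce intrinsic descriptions of the operads of
  shrubs and of noncrossing plants. We also describe and count all
  sets of permutations that have a multivariate hook formula.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

This article is about sums over permutations that can be evaluated as
products. For a permutation $\sigma\in\SG_n$, put
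\begin{equation}
  \label{eq_perm}
  \mld{\sigma}:=\frac{1}{u_{\sigma_1}(u_{\sigma_1}+u_{\sigma_2})\cdots
  (u_{\sigma_1}+\dots+u_{\sigma_n})}\,.
\end{equation}
These fractions span a copy of the Zinbiel operad, which contains the
dendriform operad~\cite{Ch,CHNT}. We call a nonzero linear combination
$\sum c_\sigma\mld{\sigma}$ a \emph{product formula} if its numerator
splits into linear factors.

Product formulas have appeared in several subjects. The sum over the
linear extensions of a forest is one. This is the multivariate form of
the hook formula of Knuth~\cite{Knuth}, see also~\cite{BW,BFLR}, and
F\'eray and Reiner~\cite{FR} have extended it to their forests with
duplications. On the side of operads, Chapoton found the noncrossing
plants~\cite{Ch} and the shrubs~\cite{shrub}, and Chapoton, Hivert and
Novelli~\cite{CHN} gathered them in a set-operad of formal fractions
described by red and white trees. When signs are allowed, one meets
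the determinant of Cauchy and the Pfaffian of Schur, through the
integral formulas of de Bruijn and their versions in shuffle
algebras~\cite{dB,LT}.

Product formulas are stable under composition, so they form a
set-operad. The method of~\cite{CHN} is to choose a few of them and to
describe what they generate. We consider the opposite problem, which
is to find generators for all of them. The closest converse that we
know is in~\cite{FR}, where forests with duplications are shown to be
the only posets whose ring of $P$-partitions is a complete
intersection. Here nothing is assumed about the coefficients
$c_\sigma$, nor about the linear factors.
\bigskip

Our main result (Theorem~\ref{thm_main}) solves this problem. Every
product formula is a composite of formulas of five explicit kinds:
\begin{itemize}
\item marked corollas, which account for the hook formula, the
  noncrossing plants and the shrubs;
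\item a family of arity three, which accounts for duplication;
\item Schur Pfaffians;
\item Cauchy determinants, possibly bordered by one or two columns;
\item two sporadic formulas of arity five.
\end{itemize}
Thus a complicated product formula is either decomposable or
alternating under a large group, although no symmetry is present in
the question.

This has three consequences. First, the product formulas of the
dendriform operad are generated by the first two kinds. Second, the
formal fractions that lie in the Zinbiel operad are exactly the
shrubs. Third, the sum of $\mld\sigma$ over an \emph{arbitrary set} of
permutations is a product formula if and only if this set is a
composite of the three sets
\[
  \{12\},\qquad \{12,21\},\qquad \{123,132\}.
\]
The numbers of such sets are $1,3,22,285,5236,\dots$ We do not solve
the corresponding problem for the tridendriform operad, and we show by
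an example that its answer must be different.

The proof uses residues and the symmetry between the output and the
inputs of an operation, two tools that come from~\cite{Ch,CHNT}. We
decompose a formula along the components of the graph of its crossing
poles. This step is in the spirit of split decompositions~\cite{CE},
and a similar graph was used for posets by Zhou~\cite{Zhou}. The new
point is that each residue is homogeneous in two groups of variables
separately. For a product, this constrains every single zero with
respect to every single pole, and it forces the zeros to define
symmetries of the set of poles.
\bigskip

The plan is the following.

In Section~\ref{sec_background}, we recall the operads and describe
them without reference to a root.

In Section~\ref{sec_basic}, we list the basic product formulas.

In Section~\ref{sec_cuts}, we study residues of product formulas and
reduce the problem to connected ones.

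In Section~\ref{sec_class}, we classify the connected formulas and
prove the main theorem.

In Section~\ref{sec_sub}, we apply it to dendriform operations, to
formal fractions and to sets of permutations.

In Section~\ref{sec_tri}, we comment on the tridendriform case.

\section{Background}
\label{sec_background}

\subsection{The Zinbiel and dendriform operads as fractions}

We work over a field $\KK$ of characteristic zero. For a set $S$ of
indices, we write $u_S=\sum_{a\in S}u_a$, so that for instance
$u_{12}=u_1+u_2$.

The operad $\Mould^0$ of~\cite{Ch} has $\KK(u_1,\dots,u_n)$ as its
component of arity $n$. If the variables of $G$ are indexed by $A$,
then
\begin{equation}
  \label{eq_comp}
  F\circ_i G=u_A\,F|_{u_i=u_A}\,G.
\end{equation}
The unit is $1/u_1$, and symmetric groups permute the variables. We
use the following facts from~\cite{Ch,CHNT}.

The fractions $\mld\sigma$ are linearly independent. They span a
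symmetric sub-operad $\Zinb$ of $\Mould^0$, isomorphic to the Zinbiel
operad. Let $F$ be a rooted forest on $[n]=\{1,\dots,n\}$, and let
$F_i$ be the set of vertices of the sub-tree with root $i$. The
\emph{hook formula} reads
\begin{equation}
  \label{eq_hook}
  \prod_{i=1}^n\frac1{u_{F_i}}=\sum_\sigma\mld\sigma,
\end{equation}
where $\sigma$ runs over the permutations in which every vertex comes
after its descendants. The fractions~\eqref{eq_hook} for which all the
$F_i$ are intervals span a non-symmetric sub-operad $\Dend$,
isomorphic to the dendriform operad.

\subsection{Forgetting the root}

For a nonempty finite set $X$, let $V_X\subset\KK^X$ be the hyperplane
$u_X=0$. We identify a linear form $\ell=\sum\ell(a)u_a$ on $V_X$ with
the function $a\mapsto\ell(a)$, defined up to an additive constant. It
therefore makes sense to say that $\ell$ is constant on a subset of
$X$, and to speak of its level sets.

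A \emph{split} is a partition of $X$ into two nonempty \emph{sides}
$S$ and $S^c$. We name it by either side, and attach to it the form
$u_S=-u_{S^c}$. Up to scalars, these are the forms with exactly two
values. A split is \emph{trivial} if one side is a point. Two splits
$S$ and $T$ \emph{cross} if the four \emph{quadrants}
\[
  S\cap T,\qquad S^c\cap T^c,\qquad S\cap T^c,\qquad S^c\cap T
\]
are nonempty. The first two quadrants are called \emph{opposite}, and
so are the last two.

Each edge of a tree with vertex set $X$ defines a split. The
\emph{fraction} of the tree is the product of $1/u_S$ over these
splits, defined up to sign. Let $\ZZ(X)$ be the span of the fractions
of all such trees. If $X=\{0,1,\dots,n\}$, we can eliminate $u_0$ and
remove the vertex $0$ from each tree. Formula~\eqref{eq_hook} then
gives
\[
  \ZZ(\{0,1,\dots,n\})=\Zinb(n).
\]
So an element of $\ZZ(X)$ becomes an operation of arity $|X|-1$ as
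soon as a point of $X$ is chosen as the \emph{root}.

Let $X=A\sqcup B$, with $A$ and $B$ nonempty. We view
$F\in\ZZ(A\sqcup\{*\})$ as a function of the variables indexed by $A$,
and $G\in\ZZ(B\sqcup\{*\})$ as a function of those indexed by $B$.
Their \emph{gluing} is the function $u_AFG$ on $V_X$. If the root is
chosen in $B$, this is $G\circ_*F$. Hence the gluing belongs to
$\ZZ(X)$. Exchanging $A$ and $B$ only changes its sign.

The hyperplane $u_S=0$ of $V_X$ is $V_S\times V_{S^c}$. We denote by
$\Res_Sf$ the restriction of $u_Sf$ to this hyperplane.

\begin{lemma}
  \label{lem_res}
  Let $f\in\ZZ(X)$ be nonzero.
  \begin{enumerate}
  \item $f$ is homogeneous of degree $1-|X|$. Its poles are simple and
    are forms of splits.
  \item $\Res_Sf\in\ZZ(S)\otimes\ZZ(S^c)$ for every split $S$.
  \item Any two points of $X$ are separated by some pole of $f$.
  \end{enumerate}
\end{lemma}

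\begin{proof}
  Distinct edges of a tree give non-proportional forms, whence (1).
  The residue at $S$ of the fraction of a tree vanishes unless $S$
  comes from an edge. In that case it is, up to sign, the product of
  the fractions of the two trees obtained by deleting this edge. This
  gives (2).

  For (3), replace $(u_b,u_c)$ by $(u_b+t,u_c-t)$. Every tree has an
  edge separating $b$ from $c$, so $f$ acquires negative degree in
  $t$. Its denominator must therefore involve $t$.
\end{proof}

\section{The basic product formulas}
\label{sec_basic}

\begin{definition}
  A \emph{product formula} on $X$ is a nonzero element of $\ZZ(X)$ of
  the form $\kappa\prod_j\ell_j^{m_j}$, where $\kappa\in\KK$, the
  $\ell_j$ are pairwise non-proportional linear forms, and the $m_j$
  are nonzero integers. The $\ell_j$ are its \emph{factors}. They are
  called \emph{zeros} or \emph{poles} according to the sign of $m_j$,
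  and are considered up to scalars.
\end{definition}

A gluing of product formulas is a product formula. Below, $\Delta(x)$
denotes $\prod_{i<j}(x_i-x_j)$. The variables $u_a$ are sometimes
renamed $x_i,y_j,z_k$, and their total sum is always zero.

\begin{definition}
  \label{def_basic}
  The \emph{basic formulas} are the following fractions.
  \begin{itemize}
  \item[(M)] The \emph{marked corollas} $\ell/\prod_{a\in X}u_a$, where
    $|X|\geq3$ and $\ell$ is any nonzero linear form.
  \item[(Q)] The \emph{four-point formulas}, on $X=\{a,b,c,d\}$:
    \[
      \frac{\alpha(u_a+u_b)+\beta(u_a+u_c)}
           {u_bu_c\,(u_a+u_b)(u_a+u_c)},\qquad\alpha\beta\neq0.
    \]
  \item[(S)] The \emph{Schur formulas}, on $X=\{o,1,\dots,n\}$ with
    $n\geq3$:
    \[
      \frac1{u_1\cdots u_n}\prod_{1\leq i<j\leq n}\frac{u_i-u_j}{u_i+u_j}\,.
    \]
  \item[(C)] The \emph{Cauchy formulas}. Here $|X|\geq5$, and the
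    variables are $x_1,\dots,x_p$, $y_1,\dots,y_q$ with $p,q\geq1$,
    and possibly one more variable $u_o$. Put
    \[
      C_{p,q}=\frac{\Delta(x)\Delta(y)}
                   {x_1\cdots x_p\prod_{i,j}(x_i+y_j)}\,.
    \]
    The formulas are
    \[
    \begin{array}{lll}
      C_{p,q}     & \text{for } q-p\in\{-1,0\}, & \text{with the point } o;\\[2pt]
      C_{p,q}/u_o & \text{for } q-p\in\{-2,1\}, & \text{with the point } o;\\[2pt]
      C_{p,q}     & \text{for } q-p\in\{-2,1\}, & \text{without the point } o.
    \end{array}
    \]
  \item[(E)] The two \emph{sporadic formulas}, on six points:
    \begin{align*}
      E_{222}&=\frac{(x_1-x_2)(y_1-y_2)(z_1-z_2)}
        {x_1x_2y_1y_2\prod_{i,j\in\{1,2\}}(x_i+y_j+z_1)}\,,\\[3pt]
      E_{42}&=\frac{\Delta(x_1,x_2,x_3,x_4)\,(z_1-z_2)}
        {x_1x_2x_3x_4z_1z_2\prod_{1\leq i<j\leq4}(x_i+x_j+z_1)}\,.
    \end{align*}
  \end{itemize}
\end{definition}

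Marked corollas already occur among the examples of~\cite{Ch,CHNT},
and the families (S) and (C) are classical identities in disguise.

\begin{proposition}
  \label{prop_basic}
  Every basic formula belongs to $\ZZ(X)$.
\end{proposition}

\begin{proof}
  Call \emph{spider} a product of terms $1/u_a$ and
  $1/(u_a(u_a+u_b))$ such that one point of $X$ occurs in no term and
  every other point occurs in exactly one. It is the fraction of a
  tree made of legs of length one or two attached to the missing
  point.

  For (M) and (Q), expanding the numerator gives spiders.

  For (S) with $n$ even, Schur's identity~\cite{Schur} says that the
  product over $i<j$ is the Pfaffian of the matrix with entries
  $(u_i-u_j)/(u_i+u_j)$. Since
  \[
    \frac1{u_iu_j}\,\frac{u_i-u_j}{u_i+u_j}
    =\frac1{u_j(u_i+u_j)}-\frac1{u_i(u_i+u_j)},
  \]
  its expansion gives spiders centered at $o$. For $n$ odd, use the
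  Pfaffian of size $n+1$ with last variable equal to $0$. The index
  $k$ matched with $n+1$ then contributes a leg $1/u_k$.

  For (C) with $p\geq q$, Cauchy's identity, with $p-q$ of the
  variables sent to infinity, gives
  \[
    \frac{\Delta(x)\Delta(y)}{\prod_{i,j}(x_i+y_j)}=\pm\det\Bigl(
    \frac1{x_i+y_1},\dots,\frac1{x_i+y_q},\,1,\dots,x_i^{p-q-1}
    \Bigr)_{1\leq i\leq p}.
  \]
  Divide row $i$ by $x_i$ and expand. If $p-q\leq1$, each term is a
  spider centered at $o$. If $p-q=2$, each term omits exactly one
  $x_i$, which serves as center. For $q=p+1$, use the same identity
  with $x$ and $y$ exchanged, and divide column $i$ by $x_i$. Each
  term then omits exactly one $y_j$. In the last two cases, the factor
  $1/u_o$ just adds a leg.

  For $E_{222}$, put $s_{ij}=x_i+y_j+z_1$. We have
  $s_{11}+s_{22}=s_{12}+s_{21}=z_1-z_2$ and
  $s_{12}s_{21}-s_{11}s_{22}=(x_1-x_2)(y_1-y_2)$. Therefore
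  \[
    E_{222}=\sum_{i,j}\frac{(-1)^{i+j}}{x_1x_2y_1y_2\,s_{ij}}\,.
  \]
  Each term is the fraction of a tree with two inner vertices $z_1$
  and $z_2$, carrying two leaves each.

  For $E_{42}$, put $s_{ij}=x_i+x_j+z_1$ and $A=s_{12}s_{34}$,
  $B=s_{13}s_{24}$, $C=s_{14}s_{23}$. Then $B-C=(x_1-x_2)(x_4-x_3)$
  and $(z_1-z_2)/A=1/s_{12}+1/s_{34}$, and similarly for the other
  pairs. From the identity
  \[
    \frac{(A-B)(B-C)(A-C)}{ABC}=\frac{B-C}A+\frac{C-A}B+\frac{A-B}C
  \]
  we get, with $\{i,j,k,l\}=\{1,2,3,4\}$,
  \[
    E_{42}=\sum_{i<j}\pm\frac{(x_i-x_j)(x_k-x_l)}
                             {x_1x_2x_3x_4z_1z_2\,s_{ij}}\,.
  \]
  A monomial $x_ix_k$ in the numerator gives the tree with two inner
  vertices $x_i$ and $x_k$, carrying the leaves $x_j,z_1$ and
  $x_l,z_2$ respectively.
\end{proof}

\begin{note}
  Apart from their trivial poles, $E_{222}$ and $E_{42}$ are the
  quotients of the product of the positive even roots by the product
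  of the positive odd roots of the Lie superalgebras
  $\mathfrak{osp}(4|2)$ and $\mathfrak{osp}(6|2)$, the odd roots being
  the $s_{ij}$. The Cauchy formulas are related in the same way to
  $\mathfrak{gl}(p|q)$. We shall not use this.
\end{note}

\section{Cuts and links}
\label{sec_cuts}

In this section, $f$ is a product formula on $X$. We say that a linear
form is \emph{mixed} for a split if it is constant on neither side.
Thus $u_T$ is mixed for $S$ exactly when $S$ and $T$ cross.

\subsection{Cuts}

A \emph{cut} of $f$ is a nontrivial split for which no factor of $f$
is mixed.

\begin{lemma}
  \label{lem_cut}
  If $X=A\sqcup B$ is a cut of $f$, then $f$ is the gluing of two
  product formulas $F$ on $A\sqcup\{*\}$ and $G$ on $B\sqcup\{*\}$.
  Every factor of $F$ or $G$ is either $u_*$ or a factor of $f$.
\end{lemma}

\begin{proof}
  A factor that is constant on $B$ is a linear form in the variables
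  of $A$, and vice versa. So we can write $f=u_AFG$, where $F$ and $G$
  are products of powers of linear forms in the variables of $A$ and
  $B$ respectively. By moving powers of $u_A=-u_B$ from one to the
  other, we arrange that $\deg F=-|A|$. Then $\deg G=-|B|$. By
  symmetry, it is enough to show that $F\in\ZZ(A\sqcup\{*\})$.

  We prove this by induction on $|B|\geq1$, assuming only that $u_AFG$
  is a nonzero element of $\ZZ(A\sqcup B)$ for some rational function
  $G$ of the variables of $B$. If $|B|=1$, then $u_AG$ is a function
  of one variable that is homogeneous of degree $0$. It is therefore
  constant, and we are done.

  Otherwise, by Lemma~\ref{lem_res}(3), some pole $u_S$ separates two
  points of $B$. It is not a form in the variables of $A$, so it is a
  pole of $G$. We can therefore choose the side $S$ so that
  $S\subsetneq B$. Then $u_AF\cdot(u_SG)|_{u_S=0}$ is a nonzero
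  element of $\ZZ(S)\otimes\ZZ(S^c)$. Evaluating it at a generic point
  of $V_S$ gives a nonzero element $u_AFG'$ of
  $\ZZ(A\sqcup(B\setminus S))$, where $G'$ depends only on the
  variables of $B\setminus S$. The induction hypothesis applies.
\end{proof}

\subsection{Links}

If $S$ and $T$ cross and $\alpha\beta\neq0$, the form
$\alpha u_S+\beta u_T$ takes the values $\alpha+\beta,0,\alpha,\beta$
on the four quadrants. There are two possibilities.
\begin{itemize}
\item If $\alpha\neq\pm\beta$, it has four values, and its level sets
  are the quadrants.
\item If $\alpha=\pm\beta$, it has three values in arithmetic
  progression. The two extreme level sets are opposite quadrants, and
  the middle one is the union of the other two.
\end{itemize}
In particular, the plane spanned by $u_S$ and $u_T$ contains the form
of no other split.

The classification rests on the next lemma.

\begin{lemma}
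  \label{lem_key}
  Let $S$ be a pole of $f$.
  \begin{enumerate}
  \item For each pole $T$ crossing $S$, exactly one zero of $f$ lies
    in the plane spanned by $u_S$ and $u_T$, and this zero is simple.
    We call it the \emph{link} of $S$ and $T$.
  \item Every zero that is mixed for $S$ is the link of $S$ with some
    pole.
  \item The exponents of the factors that are constant on $S^c$, but
    not on $S$, add up to $1-|S|$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The restriction of a linear form $\ell$ to $V_S\times V_{S^c}$ can
  be written $\ell'(v)+\ell''(w)$. Here $\ell'=0$ if and only if
  $\ell$ is constant on $S$, and $\ell''=0$ if and only if $\ell$ is
  constant on $S^c$.

  The residue $r=\Res_Sf$ is nonzero. Up to a scalar, it is the
  product of the restrictions of the factors other than $u_S$, with
  their exponents. By Lemma~\ref{lem_res},
  \begin{equation}
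    \label{eq_bihom}
    r(tv,w)=t^{1-|S|}\,r(v,w).
  \end{equation}
  The finite set of zeros and poles of $r$ is therefore stable under
  $v\mapsto tv$. If $\ell$ is mixed, the forms $t\ell'+\ell''$ are
  pairwise non-proportional. So the restrictions of the mixed factors
  must cancel each other.

  Two forms have proportional restrictions exactly when they span the
  same plane together with $u_S$. The mixed poles are the poles that
  cross $S$. They are simple, and they give distinct planes. This
  proves (1) and (2). Statement (3) now follows from~\eqref{eq_bihom}.
\end{proof}

\subsection{Reduction to connected formulas}

The \emph{crossing graph} of $f$ has the nontrivial poles as vertices,
two of them being adjacent when they cross. Let $\CC$ be a connected
component. Its \emph{atoms} are the maximal sets of points that no
member of $\CC$ separates.

\begin{lemma}
  \label{lem_atom}
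  A linear form that is mixed for no member of $\CC$ is constant on
  the complement of some atom.
\end{lemma}

\begin{proof}
  For each member of $\CC$, choose a side on which the form is
  constant. The chosen sides of two crossing members meet. By
  connectedness, the form is constant on the union of all the chosen
  sides. The complement of this union is empty or is an atom.
\end{proof}

\begin{definition}
  We say that $f$ is \emph{connected} if its nontrivial poles form a
  single component $\CC$, with $|\CC|\geq2$, all of whose atoms are
  points, and if
  \begin{equation}
    \label{eq_conn}
    f=\kappa\,\prod_{a\in X}u_a^{e_a}\,
      \prod_{\ell\text{ a link}}\ell\;\prod_{S\in\CC}\frac1{u_S}
  \end{equation}
  for some integers $e_a\geq-1$. Each link occurs once in this
  product, even if it links several pairs of poles.
\end{definition}

\begin{proposition}
  \label{prop_tri}
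  If $|X|\geq3$, then one of the following holds.
  \begin{enumerate}
  \item $f$ is a marked corolla.
  \item $f$ has a cut, which is either an isolated vertex of the
    crossing graph or an atom of one of its components.
  \item $f$ is connected.
  \end{enumerate}
\end{proposition}

\begin{proof}
  If all poles are trivial, then $f\prod u_a$ is a homogeneous
  polynomial of degree $1$, and $f$ is a marked corolla. An isolated
  vertex of the crossing graph is a cut, by Lemma~\ref{lem_key}(2).

  It remains to consider a component $\CC$ with $|\CC|\geq2$. It has
  at least four atoms. The members of $\CC$ and the links between them
  are constant on every atom. Any other factor is mixed for no member
  of $\CC$, by Lemma~\ref{lem_key}(2), and so is constant outside some
  atom. Hence, for every atom $A$, each factor is constant on $A$ or
  on $A^c$. An atom with at least two points is therefore a cut. If
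  all atoms are points, the other factors are among the $u_a$, and $f$
  is connected.
\end{proof}

\section{The classification}
\label{sec_class}

Until Section~\ref{sec_main}, $f$ is a connected formula, written as
in~\eqref{eq_conn}. We shall show that it is a scalar multiple of a
basic formula. Since two of its poles cross, $|X|\geq4$.

\subsection{Four points}
\label{sec_four}

Let $X=\{a,b,c,d\}$. There are three nontrivial splits. They cross
pairwise, and their forms are linearly independent.

Suppose that $\CC$ consists of the two splits $\{a,b\}$ and $\{a,c\}$.
The only link is mixed for both, so Lemma~\ref{lem_key}(3) gives
\[
  e_a+e_b=e_c+e_d=e_a+e_c=e_b+e_d=-1.
\]
Up to the permutation $(a\,b)(c\,d)$, we get $e_a=e_d=0$ and
$e_b=e_c=-1$. This is (Q).

Suppose now that $\CC$ contains the three splits. By linear
independence and Lemma~\ref{lem_key}(2), the link of two of them is
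constant on one side of the third. For instance,
$\alpha(u_a+u_b)+\beta(u_a+u_c)$ is constant on $\{b,c\}$ or on
$\{a,d\}$, and is then proportional to $u_a-u_d$ or to $u_b-u_c$. So
each split has exactly one side $\{i,j\}$ such that $u_i-u_j$ is a
link. By Lemma~\ref{lem_key}(3), the exponents $e$ add up to $-2$ on
this side and to $-1$ on the other side.

These three sides meet pairwise, so they form a star or a triangle. A
star would make all four exponents equal to $-1$, which is impossible.
A triangle gives (S) with $n=3$.

\subsection{Links are transpositions}

Assume now that $|X|\geq5$.

\begin{lemma}
  \label{lem_transp}
  Let $S,T\in\CC$ cross. Then two opposite quadrants are points $a$
  and $b$, and the link of $S$ and $T$ is $u_a-u_b$.
\end{lemma}

\begin{proof}
  Let $\ell$ be the link, and let $R$ be a level set of $\ell$ that is
  a quadrant of $S$ and $T$. We claim that $R$ is a point.

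  Let $U\in\CC$. If $\ell$ is constant on a side of $U$, this side is
  contained in $R$ or disjoint from $R$. Otherwise, $\ell$ is also the
  link of $U$ with some $W$. By the description preceding
  Lemma~\ref{lem_key}, the level sets that are quadrants can be
  recognized from $\ell$ alone, so $R$ is a quadrant of $U$ and $W$.
  In all cases, either $U$ has a side contained in $R$, or $R$ is
  contained in a side of $U$.

  It follows that the members of $\CC$ having a side contained in $R$
  cross none of the remaining members. The split $S$ is among the
  remaining ones, and $\CC$ is connected. So no member has a side
  contained in $R$. Hence no member separates two points of $R$, and
  the claim follows.

  As $|X|\geq5$, the form $\ell$ cannot have four values. So it has
  three, and its extreme level sets are points.
\end{proof}

The other two quadrants contain at least three points together. So the
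pair $\{a,b\}$ is determined by $S$ and $T$, and the transposition
$(a\,b)$ exchanges these two splits.

Let $G$ be the group generated by the transpositions $(a\,b)$ such
that $u_a-u_b$ is a link. It is the product of the symmetric groups of
its orbits on $X$. We call these orbits the \emph{blocks}.

\begin{lemma}
  \label{lem_orbit}
  The set $\CC$ is a single orbit of $G$. The links are exactly the
  forms $u_a-u_b$, with $a\neq b$ in the same block.
\end{lemma}

\begin{proof}
  Observe first that if a nontrivial split $U$ separates $a$ from $b$,
  then $U$ and $(a\,b)U$ cross, with opposite quadrants $\{a\}$ and
  $\{b\}$.

  Let $u_a-u_b$ be a link and let $U\in\CC$. If $U$ does not separate
  $a$ from $b$, it is fixed by $(a\,b)$. If it does, the link is mixed
  for $U$. It then lies in the plane spanned by $u_U$ and $u_W$, for
  some $W\in\CC$ crossing $U$. This plane contains the form of
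  $(a\,b)U$, so $(a\,b)U=W$. Hence $G$ preserves $\CC$. It acts
  transitively, by connectedness and Lemma~\ref{lem_transp}.

  Finally, let $a\neq b$ lie in the same block, and let $U\in\CC$
  separate them. Then $(a\,b)U\in\CC$, and its link with $U$ is
  $u_a-u_b$ by Lemma~\ref{lem_transp}.
\end{proof}

\subsection{The possible orbits}
\label{sec_orbits}

Choose a side $S$ of a member of $\CC$, with $|S|\leq|X|/2$. Since
$\CC$ is an orbit, no member has a side strictly contained in $S$. So
Lemma~\ref{lem_key}(3) becomes
\begin{equation}
  \label{eq_deg}
  \sum_{a\in S}e_a+\#\{\text{pairs of points of $S$ in the same block}\}
  =1-|S|.
\end{equation}

\subsubsection*{First case: $S$ consists of two points of the same block}

Let this block be $[n]$. Then $\CC$ is given by all pairs in $[n]$.
Since $\CC$ separates points, $X$ has at most one further point $o$.
Equation~\eqref{eq_deg} gives $e_i+e_j=-2$, hence $e_i=-1$ for all
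$i\in[n]$. There are as many links as members of $\CC$. The condition
$\deg f=1-|X|$ therefore shows that $o$ is present and that $e_o=0$.
This is (S).

\subsubsection*{Second case: $S$ consists of two points of distinct blocks}

Then $\CC$ is given by all pairs with one point in each of these two
blocks, and again $X$ has at most one further point $o$.
By~\eqref{eq_deg}, $e_a+e_b=-1$ for all these pairs. So $e=-1$ on one
block, of size $p$, and $e=0$ on the other, of size $q$. Hence
$f=\kappa\,C_{p,q}\,u_o^{e_o}$, where the last factor is omitted if
$o$ is absent. With $d=q-p$, we have
\[
  \deg C_{p,q}=\binom p2+\binom q2-pq-p=\frac{d(d+1)}2-(p+q).
\]
If $o$ is absent, the degree of $f$ forces $d(d+1)/2=1$, that is,
$d\in\{-2,1\}$. If $o$ is present, it forces $e_o=-d(d+1)/2$. Since
$e_o\geq-1$, either $d\in\{-1,0\}$ and $e_o=0$, or $d\in\{-2,1\}$ and
$e_o=-1$. This is (C).

\subsubsection*{Third case: $|S|\geq3$}

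The orbit of $S$ separates points. So every block with at least two
points meets both $S$ and $S^c$, and each side contains at most one
fixed point of $G$. Thus either there are at least two blocks meeting
both sides, or there is one block with at least two points on each
side. In both situations, $G$ contains disjoint transpositions
$(a\,b)$ and $(a'\,b')$, with $a,a'\in S$ and $b,b'\in S^c$.

Their product sends $S$ to a member of $\CC$ that crosses $S$, with
quadrants
\[
  S\setminus\{a,a'\},\qquad S^c\setminus\{b,b'\},\qquad
  \{a,a'\},\qquad\{b,b'\}.
\]
By Lemma~\ref{lem_transp}, the first two are points $a''$ and $b''$ of
the same block. So $X$ has six points. Each of the pairs $\{a,b\}$,
$\{a',b'\}$ and $\{a'',b''\}$ lies in a block, which leaves three
possibilities.
\begin{itemize}
\item There is one block. Then~\eqref{eq_deg} gives
  $e_a+e_{a'}+e_{a''}=-5$, which is impossible.
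\item The blocks have sizes $4$ and $2$. The sides of the members of
  $\CC$ are the sets with two points in the first block and one in the
  second. On each of them, the exponents add up to $-3$. So all
  exponents are $-1$, and we get $E_{42}$.
\item There are three blocks of size $2$. The sides are the sets with
  one point in each block. On each of them, the exponents add up to
  $-2$. So $e$ is constant on each block, with values $-1,-1,0$, and
  we get $E_{222}$.
\end{itemize}

\subsection{The main theorem}
\label{sec_main}

\begin{theorem}
  \label{thm_main}
  Up to nonzero scalars, the product formulas of $\Zinb$ are exactly
  the elements of the symmetric set-operad generated by the basic
  formulas \textup{(M), (Q), (S), (C)} and \textup{(E)}, each taken
  with all possible roots.
\end{theorem}

\begin{proof}
  The elements of this set-operad are product formulas, by
  Proposition~\ref{prop_basic} and~\eqref{eq_comp}. For the converse,
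  we use induction on $|X|$. For $|X|=2$, we only have the multiples
  of the unit. For $|X|\geq3$, we apply Proposition~\ref{prop_tri}. A
  marked corolla is basic. By Lemma~\ref{lem_cut}, a formula with a
  cut is a composite of two product formulas of smaller arity. A
  connected formula is a multiple of a basic one, by
  Sections~\ref{sec_four} and~\ref{sec_orbits}.
\end{proof}

\begin{note}
  No formula of type (Q), (S), (C) or (E) is a composite of two
  product formulas of arity at least $2$. Indeed, such a composite has
  a cut $A$, and $u_A$ is then mixed for no pole. But in these four
  families the crossing graph is connected and its atoms are points.
  By Lemma~\ref{lem_atom}, the split $A$ would be trivial.
\end{note}

\section{Three sub-operads of product formulas}
\label{sec_sub}

\subsection{Dendriform product formulas}

Place $0,1,\dots,n$ on a circle in this order, with $0$ as the root.
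The forms $u_I$, for $I$ an interval of $[n]$, correspond to the
splits whose sides are \emph{arcs}. Gluing along such a split is a
composition $\circ_i$ in the non-symmetric operad $\Mould^0$.

\begin{theorem}
  \label{thm_dend}
  For a product formula $f\in\Zinb(n)$, the following are equivalent.
  \begin{enumerate}
  \item $f\in\Dend(n)$.
  \item All poles of $f$ are given by intervals.
  \item Up to a scalar, $f$ lies in the non-symmetric set-operad
    generated by the marked corollas and by the fractions
    \[
      \frac{\alpha u_{12}+\beta u_{23}}{u_1u_3u_{12}u_{23}}
      \qquad\text{and}\qquad
      \frac{\alpha u_{12}+\beta u_{23}}{u_2u_{12}u_{23}u_{123}},
      \qquad\alpha\beta\neq0.
    \]
  \end{enumerate}
\end{theorem}

\begin{proof}
  Expanding the numerators of the generators gives fractions of
  forests whose sub-trees are intervals. So (3) implies (1), and
  clearly (1) implies (2).

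  Assume (2). We first check that every atom $A$ of a component $\CC$
  is an arc. If not, there are points $a,b,a',b'$ in cyclic order,
  with $a,a'\in A$ and $b,b'\notin A$. Each member of $\CC$ has a side
  that avoids $a$ and $a'$. This side lies in one of the two open arcs
  between $a$ and $a'$. Both open arcs occur, since $b$ and $b'$ are
  each separated from $a$. Members using different open arcs do not
  cross, which contradicts connectedness.

  The cuts provided by Proposition~\ref{prop_tri} are therefore arcs.
  By Lemma~\ref{lem_cut}, the two smaller formulas again satisfy (2).
  It remains to list the connected formulas that satisfy (2).

  In (S) and (C), the pairs that define the nontrivial poles would
  have to be edges of a cycle of length $|X|$. For (S), they contain a
  triangle, whereas $|X|\geq4$. For (C), they form a complete
  bipartite graph, which either has a vertex of degree at least $3$ or
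  is a $4$-cycle, whereas $|X|\geq5$. In (E), at least four poles have
  two sides of size $3$, and only three such splits consist of arcs.
  So only (Q) remains. Its nontrivial poles are $u_{12}$ and $u_{23}$.
  Both of them separate $b$ from $c$, so $\{b,c\}$ is $\{1,3\}$ or
  $\{0,2\}$. This gives the two displayed families.
\end{proof}

\subsection{Formal fractions}

A \emph{formal fraction}~\cite{CHN} is a quotient of products of
symbols $[S]$, where the $S$ are nonempty subsets of $[n]$. The
injective morphism $\phi^0$ sends $[S]$ to $u_S$. The three fractions
\begin{equation}
  \label{eq_three}
  \frac1{[1][12]},\qquad\frac1{[2][12]},\qquad\frac1{[1][2]}
\end{equation}
generate the non-symmetric set-operad of noncrossing plants and the
symmetric set-operad of shrubs. In~\cite{CHN}, these are identified
with two operads $\RWDS$ and $\RWDSS$ of red and white trees. They can
be characterized without reference to generators.

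\begin{theorem}
  \label{thm_formal}
  Let $F$ be a formal fraction. Then $\phi^0(F)\in\Zinb$ if and only
  if $F$ is a shrub. If all symbols of $F$ are intervals, then
  $\phi^0(F)\in\Dend$ if and only if $F$ is a noncrossing plant.
\end{theorem}

\begin{proof}
  The images of~\eqref{eq_three} lie in $\Dend$, so the conditions are
  sufficient. Conversely, let $f$ be a product formula all of whose
  factors have two values. A link has at least three values, so no two
  poles of $f$ cross.

  If $|X|\geq4$, then $f$ has a cut. Indeed, any nontrivial pole is
  one. If there is none, $f$ is a multiple of some $u_S/\prod u_a$,
  and any two points on the same side of $S$ form a cut. When all
  factors are given by intervals, the cut can be chosen to be an arc.
  The two formulas of Lemma~\ref{lem_cut} inherit the hypothesis on
  the factors. If $|X|=3$, then $f$ is a multiple of some
  $u_a/(u_0u_1u_2)$, hence of the image of one of the
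  fractions~\eqref{eq_three}.

  By induction, $\phi^0(F)$ is proportional to the image of a shrub,
  or of a noncrossing plant in the second statement. By unique
  factorization, formal fractions with proportional images are equal.
\end{proof}

The hypothesis on the symbols cannot be dropped. The fraction
$[13]/([1][2][3][123])$ is not a noncrossing plant, but its image is a
marked corolla and so lies in $\Dend$.

\subsection{Sets of permutations with a hook formula}

For a nonempty subset $L$ of $\SG_n$, put
$\mld L=\sum_{\sigma\in L}\mld\sigma$. Let $\HH(n)$ be the set of
those $L$ for which $\mld L$ is a product formula. The linear factors
may have coefficients in any field of characteristic zero.

Let $\tau$ be a permutation of a set $A$. By~\eqref{eq_comp}
and~\eqref{eq_hook},
\begin{equation}
  \label{eq_rule}
  \mld\sigma\circ_i\mld\tau=\sum_\pi\mld\pi .
\end{equation}
Here $\pi$ runs over the permutations in which the letters of $A$
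appear in the order $\tau$, and which give $\sigma$ when the last of
these letters is renamed $i$ and the others are erased
(see~\cite{CHNT}). This sum is never empty, and $\pi$ determines
$\sigma$ and $\tau$. So sets of permutations can be composed, and
$\HH$ is a symmetric set-operad.

\begin{theorem}
  \label{thm_sets}
  The symmetric set-operad $\HH$ is generated by
  \[
    \{12\},\qquad\{12,21\},\qquad D=\{123,132\}.
  \]
  Its exponential generating function $H$ satisfies
  \begin{equation}
    \label{eq_series}
    x=\log(1+H)-\frac{H^2}{1+H}-\frac{H^3}2\,.
  \end{equation}
\end{theorem}

\begin{proof}
  The first two sets generate the shrubs, and $\mld D$ is of type (Q).
  So the three sets belong to $\HH$.

  Call an element of $\Zinb$ \emph{flat} if its nonzero coefficients
  in the basis $\mld\sigma$ are all equal. By~\eqref{eq_rule}, the
  coefficients of $f\circ_ig$ are exactly the products of a
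  coefficient of $f$ by a coefficient of $g$. So if a nonzero
  composite is flat, then so are $f$ and $g$. In view of
  Theorem~\ref{thm_main}, we only have to find the flat basic
  formulas.

  A formula of type (S), (C) or (E) has a zero $u_a-u_b$ in which
  neither point is the root. It vanishes at $u_1=\dots=u_n=1$, and so
  is not flat.

  For type (M), the hook formula gives
  \[
    \frac{\sum_i\ell_iu_i}{u_1\cdots u_n\,u_{[n]}}
    =\sum_\sigma\ell_{\sigma_n}\mld\sigma.
  \]
  If this is flat, the numerator is a multiple of some $u_S$. We then
  have a multiple of a shrub, by Theorem~\ref{thm_formal}.

  For type (Q) with root $b$ or $c$, we get, up to relabelling, the
  elements $\alpha\mld{123}+\beta\mld{132}$ with $\alpha\beta\neq0$.
  The flat ones are the multiples of $\mld D$. With root $a$ or $d$,
  we get
  \[
    \frac\alpha{u_2u_3u_{13}}+\frac\beta{u_2u_3u_{12}}\,.
  \]
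  The coefficients of $312$, $213$ and $231$ are $\alpha$, $\beta$ and
  $\alpha+\beta$, so this is never flat. This proves the first
  statement.

  Every $L\in\HH$ is therefore the composite of a tree whose nodes are
  labelled by copies of $D$ or by shrubs of arity at least $2$, with
  no two shrubs adjacent. This tree is unique. Indeed, poles coming
  from different nodes do not cross, and neither do two poles of a
  shrub. The two nontrivial poles of a copy of $D$ cross, and no
  factor from elsewhere cancels them. So the crossing pairs of poles
  of $\mld L$ correspond to the nodes labelled by $D$, and their
  quadrants give the splits of the four edges at each such node. Every
  inner edge is adjacent to such a node, so the shape of the tree is
  determined. Its labels are then determined by~\eqref{eq_rule}.

  The set $D$ has three relabellings, so the trees with $D$ at the
  root are counted by $H^3/2$. Hence $H=\mathrm{Sh}(x+H^3/2)$, where
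  $\mathrm{Sh}$ is the exponential generating function of shrubs.
  According to~\cite[Section~6]{CHN}, we have $\mathrm{Sh}=R+W$, with
  $R=e^W-1-W$ and $W=R(e^W-1)+xe^W$. So the compositional inverse of
  $\mathrm{Sh}$ is $\log(1+y)-y^2/(1+y)$, and~\eqref{eq_series}
  follows.
\end{proof}

The first cardinalities of $\HH$ are
\[
  1,\ 3,\ 22,\ 285,\ 5236,\ \dots
\]
The set $D$ consists of the linear extensions of the smallest forest
with duplications of~\cite{FR} that is not a forest. So the
constructions of~\cite{shrub} and~\cite{FR} together produce every set
of permutations with a hook formula.

\begin{note}
  The theorem also restricts multivariate $q$-analogs. Suppose that
  the $P$-partition type series
  \[
    \sum_{\sigma\in L}
    \frac{\prod_{i:\,\sigma_i>\sigma_{i+1}}x_{\sigma_1}\cdots x_{\sigma_i}}
         {\prod_{i=1}^n(1-x_{\sigma_1}\cdots x_{\sigma_i})}
  \]
  is a monomial times a quotient of products of binomials $1-x^m$. Put
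  $x_i=e^{-\varepsilon u_i}$ and take the leading term as
  $\varepsilon\to0$. This shows that $\mld L$ is a product formula, so
  that $L\in\HH$.
\end{note}

\section{The tridendriform case}
\label{sec_tri}

The tridendriform operad is realized in~\cite{CHN} through the map
$\phi^1$, which sends $[S]$ to $\prod_{i\in S}u_i-1$. After
Theorem~\ref{thm_formal}, one might expect that the tridendriform
formal fractions with interval symbols are exactly those of red and
white trees. This is false. Under $\phi^1$, we have
$[23]=[2][3]+[2]+[3]$, and therefore
\[
  \frac{[23]}{[2][3][12][1234]}=
  \frac1{[12][1234]}+\frac1{[3][12][1234]}+\frac1{[2][12][1234]}\,.
\]
The three terms on the right come from recursively labelled red and
white trees, so their sum is tridendriform. However, the symbols
$[12]$ and $[23]$ overlap, whereas the symbols of a red and white tree
are pairwise nested or disjoint.

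What fails here is Lemma~\ref{lem_key}(2). The zero $[23]$ is mixed
for the pole $[12]$ without being a link, because the
homogeneity~\eqref{eq_bihom} is no longer available. The
classification of the tridendriform operations that are quotients of
products of binomials remains open.

\begin{thebibliography}{CHNT}

\bibitem[BW]{BW} A. Bj\"orner and M. L. Wachs, \emph{$q$-hook length
  formulas for forests}, J. Combin. Theory Ser. A \textbf{52} (1989),
  165--187.

\bibitem[BFLR]{BFLR} A. Boussicault, V. F\'eray, A. Lascoux and
  V. Reiner, \emph{Linear extension sums as valuations on cones},
  J. Algebraic Combin. \textbf{35} (2012), 573--610.

\bibitem[dB]{dB} N. G. de Bruijn, \emph{On some multiple integrals
  involving determinants}, J. Indian Math. Soc. \textbf{19} (1955),
  133--151.

\bibitem[Ch1]{Ch} F. Chapoton, \emph{The anticyclic operad of moulds},
  Int. Math. Res. Not. (2007), arXiv:math/0609436.

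\bibitem[Ch2]{shrub} F. Chapoton, \emph{Une op\'erade anticyclique sur
  les arbustes}, Ann. Math. Blaise Pascal \textbf{17} (2010),
  arXiv:0902.2144.

\bibitem[CHN]{CHN} F. Chapoton, F. Hivert and J.-C. Novelli, \emph{A
  set-operad of formal fractions and dendriform-like sub-operads},
  arXiv:1307.0092.

\bibitem[CHNT]{CHNT} F. Chapoton, F. Hivert, J.-C. Novelli and
  J.-Y. Thibon, \emph{An operational calculus for the Mould operad},
  Int. Math. Res. Not. (2008), arXiv:0710.0349.

\bibitem[CE]{CE} W. H. Cunningham and J. Edmonds, \emph{A
  combinatorial decomposition theory}, Canad. J. Math. \textbf{32}
  (1980), 734--765.

\bibitem[FR]{FR} V. F\'eray and V. Reiner, \emph{$P$-partitions
  revisited}, J. Commut. Algebra \textbf{4} (2012), arXiv:1106.6235.

\bibitem[Kn]{Knuth} D. E. Knuth, \emph{The Art of Computer
  Programming}, vol.~3, Addison-Wesley, 1973, \S5.1.4, Exercise~20.

\bibitem[LT]{LT} J.-G. Luque and J.-Y. Thibon, \emph{Pfaffian and
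  hafnian identities in shuffle algebras}, Adv. in Appl. Math.
  \textbf{29} (2002), arXiv:math/0204026.

\bibitem[Sch]{Schur} I. Schur, \emph{\"Uber die Darstellung der
  symmetrischen und der alternierenden Gruppe durch gebrochene lineare
  Substitutionen}, J. Reine Angew. Math. \textbf{139} (1911),
  155--250.

\bibitem[Zh]{Zhou} B. P. Zhou, \emph{Connected order ideals and
  $P$-partitions}, Electron. J. Combin. \textbf{25} (2018), Paper
  1.65.

\end{thebibliography}

\end{document}
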